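\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\opr}{\operatorname{op}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\na}[1]{\|#1\|_{\mathfrak{A}}}

\begin{document}

\title{Maximal Channel Superactivation of Bell Nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum channel is nonlocality-breaking if every bipartite state distributed through it admits a local hidden variable model. Zhang \emph{et al.} found pairs of channels with the weaker property of being CHSH-breaking that jointly reach CHSH values up to $2.012$, and they asked about channels that break all nonlocality. Here we show that such channels can be activated to the largest extent that quantum theory allows. For every $d$ and every $\varepsilon>0$ we construct a channel that is nonlocality-breaking for all inputs and all POVMs, although two parallel uses of it transmit a $d$-dimensional system with error at most $\varepsilon$. Two uses therefore come arbitrarily close to Tsirelson's bound $2\sqrt2$, and to any other finite-dimensional quantum correlation.
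\end{abstract}

\section{Introduction}

Local measurements on an entangled state can produce correlations that no local hidden variable (LHV) model explains~\cite{Bell}. The simplest test for them is the Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH}, whose local bound is $2$ and whose quantum bound is $2\sqrt2$~\cite{Tsirelson}. Not every entangled state passes such a test. Some have an LHV model for all measurements~\cite{Werner,Barrett,Almeida}.

Locality need not survive a tensor product. Navascu\'es and V\'ertesi~\cite{NV} found two states that each satisfy the CHSH inequality while their product reaches $2.023$, or $2.040$ with qutrits. Palazuelos~\cite{Palazuelos} proved that sufficiently many copies of a local state can be nonlocal. This ``superactivation'' was extended to all entangled isotropic states~\cite{CABV} and, recently, to all distillable states~\cite{Dist1,Dist2}.

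The same question can be put to the channels that distribute the states. Pal and Ghosh~\cite{PG} introduced nonlocality-breaking channels, whose outputs are local whatever entangled input is used. Zhang, Araiza Bravo, Lorenz and Chitambar~\cite{ZALC} studied the larger class of CHSH-breaking channels. By numerical search they found pairs that violate the CHSH inequality when used in parallel, with a largest value of $2.011\,91$, and they left open whether fully nonlocality-breaking channels can be activated. A qualitative answer follows from the many-copy results: some depolarizing channels are nonlocality-breaking while a high tensor power is not (\cite{Almeida,CABV}; see also~\cite[Corollary 5]{Dist1}, and~\cite{Hsieh} for a related notion). Grouping copies gives a two-use example, but it says nothing about the size of the violation or about the CHSH inequality. For the weaker effect of steering, Chitambar and Zhang~\cite{CZ} recently activated the qubit depolarizing channel with two uses. To our knowledge, no product of nonlocality-breaking channels was known to violate the CHSH inequality, and no CHSH activation by parallel use or by tensoring had gone beyond the value $2.040$ of~\cite{NV}.

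In this paper we prove that two uses of a single nonlocality-breaking channel can simulate a noiseless channel of any dimension, with arbitrarily small error. In particular, the supremum of the activated CHSH value is exactly $2\sqrt2$. In section~\ref{sec2} we give a new sufficient condition for a channel to be nonlocality-breaking, and a family of channels that meets it. In section~\ref{sec3} we show how two of these channels carry quantum information and derive the Bell violations. Section~\ref{sec4} discusses what remains open.

\section{Nonlocality-breaking channels}
\label{sec2}

All systems are finite-dimensional. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $[r]=\{1,\dots,r\}$. A state $\sigma^{AB}$ is \emph{local} if there is a shared random variable $\lambda$ such that
\begin{equation}
\Tr[(\Pi_{a|x}\otimes\Sigma_{b|y})\sigma^{AB}]=\E_\lambda\,[\,p(a|x,\lambda)\,p(b|y,\lambda)\,]
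\end{equation}
for all finite-outcome positive operator-valued measures (POVMs) $\{\Pi_{a|x}\}_a$ of Alice and $\{\Sigma_{b|y}\}_b$ of Bob, with suitable response distributions on the right. A channel $\mc E^{A'\to B}$ is \emph{nonlocality-breaking} if $\id\otimes\mc E(\rho^{AA'})$ is local for every system $A$ and every state $\rho^{AA'}$. It is \emph{CHSH-breaking} if these states merely satisfy $|\Tr(\mc B\sigma^{AB})|\le2$ for every operator
\begin{equation}
\mc B=A_1\otimes(B_1+B_2)+A_2\otimes(B_1-B_2)
\end{equation}
built from observables of norm at most one.

Our channels have the output space
\begin{equation}
\mc H=\C^d\otimes(\C^N)^{\otimes r},
\end{equation}
which consists of a \emph{data} system $\C^d$ and $r\ge1$ \emph{sites}. We call an operator $G$ on $\mc H$ \emph{$C$-flat} if
\begin{equation}\label{flat}
G=\I+\sum_{\emptyset\ne S\subseteq[r]}G_S\otimes\I_{S^c},\qquad \|G_S\|_2\le C,
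\end{equation}
where $G_S$ is a Hermitian operator on the data and the sites in $S$, and its partial trace over any one site of $S$ is zero. For a channel $\mc E$ with output $\mc H$, we denote the addition of white noise by
\begin{equation}
\mc E_\delta(\rho)=(1-\delta)\,\mc E(\rho)+\delta\,\Tr(\rho)\,\frac{\I}{dN^r}.
\end{equation}

\begin{lemma}\label{lem:local}
For all $d$, $r$, $C>0$ and $\delta\in(0,1)$ there is an $N_0$ with the following property. If $N\ge N_0$ and $dN^r\mc E(\rho)$ is $C$-flat for every state $\rho$, then $\mc E_\delta$ is nonlocality-breaking. The number $N_0$ does not depend on the input dimension of $\mc E$.
\end{lemma}

The proof occupies appendices~\ref{app:compress} and~\ref{app:local}. Flatness lets the parties compress the problem to a dimension independent of $N$, where Alice can act by rejection sampling. Bob's rank-one measurements have so many outcomes that he can bias his outcome according to the hidden variable while almost never having to abort. The errors of both steps are small in a norm that allows the white noise to absorb them exactly.

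We now define the channels. Let $d=2^\nu$, $N=2n$ and $r=2\nu\ell$ for positive integers $\nu,n,\ell$. Label the basis of a site by pairs $(s,i)\in\{0,1\}\times[n]$, and let $Z_t\ket{s,i}=(-1)^s\ket{s,i}$ act on site $t$. The input consists of a flag qubit $F$, a data system $Q=\C^d$, and a control system $E$. The control system has two registers $E_{t,0},E_{t,1}$ for each site $t$, and the register $E_{t,s}$ carries unitaries $U^{(t,s)}_1,\dots,U^{(t,s)}_n$ to be chosen below.

\begin{itemize}
\item \textit{Overlap channel $\Gamma$:} For a string $w=((s_t,i_t))_{t\in[r]}$ put $V_w=\prod_tU^{(t,s_t)}_{i_t}$. The channel applies the isometry $\ket\psi\mapsto N^{-r/2}\sum_w\ket w\otimes V_w\ket\psi$ to $E$ and then discards $E$:
\begin{equation}\label{Gamma}
\Gamma(\rho)=N^{-r}\sum_{w,w'}\Tr(V_{w'}^\dagger V_w\rho)\,\op{w}{w'}.
\end{equation}

\item \textit{Keyed channel $\mc M$:} Index the Pauli operators $P_\kappa$ on $Q$ by keys $\kappa\in\{0,1\}^{2\nu}$. Assign $\ell$ sites to each key bit, and let $\kappa(t)$ be the value of the bit to which site $t$ is assigned. The channel measures the flag, applies $\Gamma$, and encrypts the data with a random key that it then forgets. If the flag is $1$, it also writes the key into the phases of the sites:
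\begin{equation}\label{M}
\mc M(\rho)=\frac1{d^2}\sum_{\kappa}\sum_{f=0}^1W_{\kappa,f}\,(\id^Q\otimes\Gamma)(\bra f\rho\ket f)\,W_{\kappa,f}^\dagger,
\qquad W_{\kappa,f}=P_\kappa\otimes\bigotimes_{t=1}^rZ_t^{f\kappa(t)}.
\end{equation}

\item \textit{Noisy keyed channel $\mc N$:} This is $\mc N=\mc M_\delta$, the channel that we activate.
\end{itemize}

\begin{lemma}\label{lem:flat}
For all $\nu,\ell,n$, the registers and unitaries can be chosen so that:
\begin{enumerate}
\item[(i)] for each $(t,s)$ there is a unit vector $\ket{\Omega_{t,s}}$ on two copies of $E_{t,s}$ with
\begin{equation}\label{mirror}
(U^{(t,s)}_i\otimes\I)\ket{\Omega_{t,s}}=(\I\otimes U^{(t,s)}_i)\ket{\Omega_{t,s}}\qquad\text{for all }i\in[n];
\end{equation}
\item[(ii)] $dN^r\mc M(\rho)$ is $C$-flat for every state $\rho$, with $C=d^2\,16^r$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:flat} is proved in appendix~\ref{app:flat}. Since $C$ does not depend on $n$, the two lemmas show that $\mc N$ is nonlocality-breaking once $n$ is large.

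Several ingredients here come from the study of channel capacities. Channels of the form~(\ref{Gamma}) go back to Hastings~\cite{Hastings}. Collins~\cite{Collins} bounded their outputs using Haagerup's inequality and strong convergence, Collins and Youn~\cite{CY} extended the bound to products of free groups, and Wang~\cite{Wang} used it to obtain channels with vanishing one-use and diverging two-use Holevo information. Lemma~\ref{lem:flat}(ii) follows their method. Encrypting data with a key that only a second resource can unlock is the idea behind the echo-correctable and rocket channels~\cite{BDSS,SS}. Our construction differs in how the two uses are coupled. Pairing a channel with its complex conjugate, as in~\cite{Hastings,Collins,CY,Wang}, produces a coincidence of probability about $1/N$ at each site. Equation~(\ref{mirror}), on two commuting registers, produces one of probability $1/2$.

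\section{Channel Superactivation of Bell Nonlocality}
\label{sec3}

We work in the unidirectional protocol of~\cite{ZALC}. Alice prepares a state $\rho^{AA_1A_2}$ and sends $A_1$ and $A_2$ to Bob through two independent uses of $\mc N$. The parties then perform a Bell test on
\begin{equation}
\sigma^{AB_1B_2}=\id\otimes\mc N\otimes\mc N(\rho^{AA_1A_2}),
\end{equation}
with Bob measuring $B_1B_2$ jointly. There is no further communication and no post-selection.

\subsection{Encoding and Decoding}
\label{sec:code}

\noindent\textbf{Encoding:} Alice places her $d$-dimensional system in the data slot of the first use and sets its flag to $1$. The second use gets flag $0$ and a fixed data state. She prepares the two control systems jointly in the state $\bigotimes_t\ket{\Omega_t}$, where $\ket{\Omega_t}=\ket{\Omega_{t,0}}\otimes\ket{\Omega_{t,1}}$.

\smallskip
\noindent\textbf{Decoding:} For each $t$, Bob takes site $t$ of both outputs and measures $Z_t\otimes Z_t$. If the result is $-1$, he measures the swap operator $\mathbb F$ of these two sites and records its eigenvalue as $(-1)^{\kappa(t)}$. If he obtains a consistent value for every key bit, he applies $P_\kappa^\dagger$ to the first data system. In all cases he outputs that system.

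\smallskip
To see that this works, suppose that neither use is hit by the white noise, and condition on the key $\kappa$ of the first use. The key of the second use affects only its own data, which Bob ignores. The first data system has undergone $P_\kappa$. Independently of the data, the sites and the discarded control registers are in a product state over $t$, with factors
\begin{equation}
\frac1N\sum_{s,i,s',j}(-1)^{\kappa(t)s}\,\ket{s,i}\ket{s',j}\otimes\big(U^{(t,s)}_i\otimes U^{(t,s')}_j\big)\ket{\Omega_t}.
\end{equation}
The unitaries $U_i^{(t,0)}$ and $U_j^{(t,1)}$ act on different registers, so~(\ref{mirror}) lets us move each of them to the other copy:
\begin{equation}
\big(U^{(t,0)}_i\otimes U^{(t,1)}_j\big)\ket{\Omega_t}=\big(U^{(t,1)}_j\otimes U^{(t,0)}_i\big)\ket{\Omega_t}=:\ket{e_{ij}}.
\end{equation}
The environment thus cannot tell which use applied which unitary. The component with $s\ne s'$ equals
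\begin{equation}
\frac1N\sum_{i,j=1}^n\Big(\ket{0,i}\ket{1,j}+(-1)^{\kappa(t)}\ket{1,j}\ket{0,i}\Big)\otimes\ket{e_{ij}}.
\end{equation}
It has squared norm $2n^2/N^2=1/2$, and it is an eigenvector of $\mathbb F$ with eigenvalue $(-1)^{\kappa(t)}$. Each site therefore reveals its key bit with probability $1/2$, independently of the other sites and of the data, and it never reveals a wrong value. Bob recovers the data perfectly on an event of probability
\begin{equation}\label{success}
p=(1-\delta)^2\,(1-2^{-\ell})^{2\nu}\ \ge\ 1-2\delta-2\nu\,2^{-\ell},
\end{equation}
which does not depend on $n$.

\subsection{Results}

\begin{theorem}\label{thm}
For every $d\ge2$ and $\varepsilon\in(0,1)$ there is a finite-dimensional channel $\mc N$ such that:
\begin{enumerate}
\item[(i)] $\mc N$ is nonlocality-breaking;
\item[(ii)] $\mc N(\rho)$ is within $\varepsilon$ of the maximally mixed state in trace norm, for every state $\rho$;
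\item[(iii)] there are channels $\mathrm{Enc}$, $\mathrm{Dec}$ and $\mc R$ with
\begin{equation}\label{simulate}
\mathrm{Dec}\circ(\mc N\otimes\mc N)\circ\mathrm{Enc}=(1-\varepsilon)\,\id_d+\varepsilon\,\mc R .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By enlarging $d$ we may assume $d=2^\nu$. Take $\delta=\varepsilon/4$ and choose $\ell$ with $2\nu2^{-\ell}\le\varepsilon/2$. This fixes $r$ and $C=d^216^r$. Now choose $N=2n\ge N_0(d,r,C,\delta)$ so large that $2^rC/\sqrt N\le\varepsilon$, and take the unitaries from Lemma~\ref{lem:flat}. Lemma~\ref{lem:local} gives (i). For (ii), use $\|G_S\|_1\le(dN^{|S|})^{1/2}\|G_S\|_2$ in~(\ref{flat}) to bound the distance by $2^rC/\sqrt N$. By section~\ref{sec:code}, the left side of~(\ref{simulate}) is $p\,\id_d$ plus a completely positive map, and $p\ge1-\varepsilon$ by~(\ref{success}). This gives (iii).
\end{proof}

\begin{corollary}\label{cor}
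Two parallel uses of a suitable nonlocality-breaking channel can
\begin{enumerate}
\item[(i)] reach a CHSH value of at least $2\sqrt2\,(1-2\varepsilon)$, for any given $\varepsilon>0$;
\item[(ii)] reproduce any given finite-dimensional quantum correlation to within total variation distance $\varepsilon$, for all measurement settings;
\item[(iii)] win a nonlocal game with a probability that exceeds its classical value by any given factor.
\end{enumerate}
\end{corollary}

\begin{proof}
Alice encodes Bob's half of the desired state, and Bob decodes before he measures. By~(\ref{simulate}), the resulting correlation is $(1-\varepsilon)P+\varepsilon P'$, where $P$ is the desired correlation and $P'$ is another quantum correlation. This proves (ii). It also proves (i), since the CHSH value of $P'$ is at least $-2\sqrt2$. For (iii), take $\varepsilon=1/2$ and the Khot--Vishnoi game. Its classical value is $O(1/d)$, and a maximally entangled state of local dimension $d$ wins it with probability $\Omega(1/\log^2d)$~\cite{BRSW}.
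\end{proof}

Part (i) is optimal by Tsirelson's bound. Table~\ref{tab} compares it with the earlier values, which were obtained from two different objects that are only required to satisfy the CHSH inequality.

\begin{table}[ht]
\centering
\caption{CHSH values obtained by combining two objects.}
\label{tab}
\small
\begin{tabular}{llll}
\toprule
Source & Combination & Property of each object & CHSH value\\
\midrule
\cite{ZALC} & two channels, unidirectional & CHSH-breaking & $2.005\,41$\\
\cite{ZALC} & two channels, bidirectional & CHSH-breaking & $2.011\,91$\\
\cite{NV} & two states & CHSH-local & $2.040\,17$\\
Corollary~\ref{cor} & one channel twice, unidirectional & nonlocality-breaking & $\to2\sqrt2\approx2.828$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Robustness of Activation}

The activation tolerates a constant amount of arbitrary noise. Suppose that, with probability $\mu$, each output is acted on by some further channel $\mc F$. The channel $(1-\mu)\mc N+\mu\,\mc F\circ\mc N$ is still nonlocality-breaking, because the noise can be absorbed into Bob's measurement. In two independent uses, the weight of the identity in~(\ref{simulate}) becomes $(1-\mu)^2(1-\varepsilon)$. The CHSH value is then at least
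\begin{equation}
2\sqrt2\,\big[\,2(1-\mu)^2(1-\varepsilon)-1\,\big],
\end{equation}
which exceeds $2$ whenever $\varepsilon\le0.01$ and $\mu\le0.07$.

\section{Conclusion}
\label{sec4}

We have shown that a channel can admit an exact LHV model for every input and every measurement while two uses of it are almost noiseless. Being nonlocality-breaking therefore places no restriction on the Bell correlations that a pair of such channels can approach. The main tool is Lemma~\ref{lem:local}, which derives locality for all POVMs from a Hilbert--Schmidt bound on the outputs.

Three questions remain. First, our channels use random unitaries and their dimensions are extremely large, so it would be useful to find small examples. Second, we do not know whether $2\sqrt2$ can be attained exactly. Third, our protocol needs an input that is entangled across the two uses. It does not improve the known values for the bidirectional protocol of~\cite{ZALC} or for products of two states~\cite{NV}, and the largest activation in those settings is still unknown.

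\appendix

\section{Gaussian Compression of Flat Operators}
\label{app:compress}

Fix $d,r,C,\delta$ and define $\tau\in(0,1)$ by $(1-\tau)^2=1-\delta$. Let $\mc G$ be the set of $C$-flat operators $G\ge\tau\I$ on $\mc H$. Each $G\in\mc G$ satisfies $G\le c_0\I$, where $c_0=1+2^rC$. In this appendix and the next, $c$ denotes constants that depend only on $d,r,C,\delta$. Constants $c'$ may also depend on the accuracy $\eta$ introduced below. No constant depends on $N$.

For a real function $K(u,v)$ of two variables, let $\gamma_2(K)$ be the infimum of $\sup_u\|\phi_u\|\,\sup_v\|\psi_v\|$ over all representations $K(u,v)=\langle\phi_u,\psi_v\rangle$ in a Hilbert space. This is a norm, it dominates $\sup|K|$, and it is submultiplicative under pointwise products. It equals $\sup|K|$ when $K$ depends on one variable only, and it does not increase when the values $K(u,\cdot)$ are replaced by averages over $u$.

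For a unit vector $\ket b\in\mc H$, let $b_S$ be its reduced state on the sites in $S$, and put $K(G,b)=\bra bG\ket b$. The goal of this appendix is the following approximate factorization of $K$ into nonnegative parts.

\begin{proposition}\label{prop:factor}
We have $\gamma_2(K)\le c$. For every $\eta>0$ there is a number $M\ge c_0$, independent of $N$, together with random variables $\chi_G\in\{0,1\}$ and $h_b\ge0$ on a common probability space, indexed by $G\in\mc G$ and unit vectors $\ket b$, such that:
\begin{enumerate}
\item[(i)] the function $K'(G,b)=M\,\E[\chi_Gh_b]$ satisfies $\gamma_2(K'-K)\le\eta$;
\item[(ii)] $\E h_b=1$ and $\E h_b^4\le c'$;
\item[(iii)] $|\E[h_bh_{b'}]-1|\le c'\sum_{S\ne\emptyset}\Tr(b_Sb'_S)$.
\end{enumerate}
\end{proposition}

The use of shared Gaussian vectors to reach a constant dimension is familiar from communication complexity~\cite{KNR}. The compression below, with its diagonal deleted, is a tensor version of the one that Koltchinskii and Gin\'e~\cite{KG} use to approximate spectra.

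\subsection{Square roots}

Let $\mathfrak A$ be the space of families $A=(A_S)_{S\subseteq[r]}$, where $A_S$ is an operator on the data and the sites in $S$. We allow the sites to have different dimensions. Define
\[
(AB)_U=\sum_{S\cup R=U}A_SB_R,\qquad \na A^2=\sum_S\|A_S\|_2^2,\qquad \opr(A)=\sum_SA_S\otimes\I_{S^c},
\]
where $A_S$ and $B_R$ are padded with identities on the remaining sites of $U$. With the componentwise adjoint, $\mathfrak A$ is a unital $*$-algebra and $\opr$ is a $*$-homomorphism. We regard $G\in\mc G$ as an element of $\mathfrak A$ with $G_\emptyset=\I$, so that $\na G\le c$.

Expand $A_S=\sum_ie_i\otimes A_i$ and $B_R=\sum_jB_j\otimes e_j'$ in orthonormal operator bases on the sites of $S\setminus R$ and $R\setminus S$. Then $A_SB_R=\sum_{i,j}e_i\otimes A_iB_j\otimes e'_j$, and hence
\begin{equation}\label{HS}
\|A_SB_R\|_2\le\|A_S\|_2\,\|B_R\|_2,
\end{equation}
where the norm on the left is taken on the data and $S\cup R$. It follows that
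\begin{equation}\label{submult}
\na{AB}\le2^r\na A\na B,\qquad \|\opr(A)\|\le2^{r/2}\na A .
\end{equation}

\begin{proposition}\label{prop:sqrt}
For each $G\in\mc G$ there is $T=T^\dagger\in\mathfrak A$ with $T^2=G-\tau/2$ and $\na T\le c$.
\end{proposition}

\begin{proof}
Put $X=1-(G-\tau/2)/c_0$ and $\theta=1-\tau/(2c_0)$. Then $0\le\opr(X)\le\theta\I$. For $U\subseteq[r]$ let $X_{\le U}=\sum_{S\subseteq U}X_S$, viewed as an operator on the data and the sites in $U$. By the partial trace condition in~(\ref{flat}), this is the normalized partial trace of $\opr(X)$ over the other sites. Thus $\|X_{\le U}\|\le\theta$.

Expand $X^k$ into products $X_{S_1}\cdots X_{S_k}$. Group them according to the positions $i$ at which $S_i\not\subseteq S_1\cup\dots\cup S_{i-1}$, and according to the sets $R_1,\dots,R_j$ that occur at those positions. Since $j\le r$, there are at most $(1+2^rk)^r$ groups. With $U_i=R_1\cup\dots\cup R_i$, the terms of one group lie in the component $U_j$ and sum to
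\[
X_{\le\emptyset}^{k_0}\,X_{R_1}\,X_{\le U_1}^{k_1}\cdots X_{R_j}\,X_{\le U_j}^{k_j},\qquad k_0+\dots+k_j=k-j .
\]
We bound this product from left to right. The first factor has Hilbert--Schmidt norm at most $\sqrt d\,\theta^{k_0}$. For each factor $X_{R_i}$ we use~(\ref{HS}). For each factor $X_{\le U_i}^{k_i}$, which involves no new site, we use its operator norm. The result is at most $c\,\theta^k$, so $\na{X^k}\le c\,(1+k)^r\theta^k$. The series $T=\sqrt{c_0}\sum_k\binom{1/2}{k}(-X)^k$ therefore converges absolutely, with $\na T\le c$ and $T^2=c_0(1-X)$.
\end{proof}

\subsection{The compression}

Let $m\ge\max(2,d)$. For $t\in[r]$ and $k\in[m]$, take independent standard complex Gaussian vectors $\xi_{t,k}\in\C^N$, so that $\E\op{\xi_{t,k}}{\xi_{t,k}}=\I$. Put
\[
\Lambda_t=m^{-1/2}\sum_k\op{\xi_{t,k}}{k},\qquad \Lambda=\I_d\otimes\Lambda_1\otimes\dots\otimes\Lambda_r .
\]
We define a linear map $\Theta_t$ that replaces site $t$ by $\C^m$. It leaves $A_S$ unchanged if $t\notin S$, and otherwise it sends $A_S$ to
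\begin{equation}
\frac1{m-1}\sum_{k\ne l}\op kl\otimes\bra{\xi_{t,k}}A_S\ket{\xi_{t,l}} .
\end{equation}
The map $\Theta=\Theta_r\cdots\Theta_1$ preserves adjoints and the component $A_\emptyset$. The partial trace of $(\Theta A)_S$ over any site of $S$ is zero. Taking expectations one site at a time gives
\begin{equation}\label{unbiased}
\E\big[\Lambda\,\opr(\Theta A)\,\Lambda^\dagger\big]=\opr(A).
\end{equation}

A centered, circularly symmetric Gaussian vector $\zeta$ satisfies $\E\|\zeta\|^{2k}\le k!\,(\E\|\zeta\|^2)^k$. Indeed, $\|\zeta\|^2$ is a nonnegative combination of exponential variables, so this follows by convexity. Applying it one site at a time, we get for every unit vector $\ket b$
\begin{equation}\label{moments}
\E\|\Lambda^\dagger\ket b\|^{2k}\le(k!)^r .
\end{equation}

\begin{proposition}\label{prop:mult}
For all $A,B\in\mathfrak A$,
\[
\E\na{\Theta A}^4\le16^r\na A^4,\qquad \E\na{\Theta(A)\Theta(B)-\Theta(AB)}^2\le\frac cm\,\na A^2\na B^2 .
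\]
\end{proposition}

\begin{proof}
First consider a single $\Theta_t$, and write $\xi_k=\xi_{t,k}$. Split $A=A^0+A^1$, where $A^0$ contains the components with $t\notin S$. Then $A^0$ lies in the algebra of the other sites, and $A^1$ is an $N\times N$ matrix over that algebra. Put $\alpha_{kl}=\bra{\xi_k}A^1\ket{\xi_l}$ for $k\ne l$. The Gaussian moment bound, applied first in $\xi_l$ and then in $\xi_k$, gives $\E\na{\alpha_{kl}}^4\le4\na{A^1}^4$. Since
\[
\na{\Theta_tA}^2=\na{A^0}^2+(m-1)^{-2}\sum_{k\ne l}\na{\alpha_{kl}}^2,
\]
Minkowski's inequality yields $\E\na{\Theta_tA}^4\le16\na A^4$.

Define $\beta_{kl}$ in the same way from $B$. Multiplication by $A^0$ or $B^0$ commutes with $\Theta_t$, so
\[
D:=\Theta_t(A)\Theta_t(B)-\Theta_t(AB)=\Theta_t(A^1)\Theta_t(B^1)-\Theta_t(A^1B^1).
\]
By~(\ref{submult}) and the Cauchy--Schwarz inequality, each product $\alpha_{kl}\beta_{lk'}$ has mean square norm at most $v=4^{r+1}\na A^2\na B^2$. The diagonal entry $D_{kk}=(m-1)^{-2}\sum_{l\ne k}\alpha_{kl}\beta_{lk}$ therefore has mean square norm at most $v/(m-1)^2$. For $k\ne k'$, put $\mu_{kk'}=\bra{\xi_k}A^1B^1\ket{\xi_{k'}}$. This is the conditional expectation of $\alpha_{kl}\beta_{lk'}$ given $\xi_k$ and $\xi_{k'}$, and
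\[
D_{kk'}=(m-1)^{-2}\Big[\sum_{l\ne k,k'}(\alpha_{kl}\beta_{lk'}-\mu_{kk'})-\mu_{kk'}\Big].
\]
The $m-1$ terms in the bracket are orthogonal in $L^2$, so $\E\na{D_{kk'}}^2\le v/(m-1)^3$. Summing over all entries gives $\E\na D^2\le2mv/(m-1)^2\le8v/m$.

Now iterate over the sites. The first claim is immediate. For the second, let $A'$ and $B'$ be the images of $A$ and $B$ after the first $t-1$ sites, and let $D_{t-1}$ be the defect at that stage. Then
\[
D_t=\big[\Theta_t(A')\Theta_t(B')-\Theta_t(A'B')\big]+\Theta_t(D_{t-1}).
\]
Since $\Theta_t$ is independent of $A'$, $B'$ and $D_{t-1}$, the claim follows by induction from the two single-site bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:factor}}

For a vector $\ket u$, let $\varrho(u)\in\mathfrak A$ be the family whose component $S$ is the reduction of $\op uu$ to the data and the sites in $S$. In terms of the inner product belonging to $\na\cdot$, we have
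\begin{equation}\label{pairing}
\bra u\opr(A)\ket u=\langle\varrho(u),A\rangle,\qquad \na{\varrho(u)}\le2^{r/2}\|u\|^2 .
\end{equation}
In particular $\gamma_2(K)\le c$.

Consider the algebra in which every site is $\C^m$. Let $\mc C$ be the set of its Hermitian elements $Y$ such that $Y_\emptyset=\I$, the partial trace of $Y_S$ over any site of $S$ is zero, $\opr(Y)\ge0$, and $\na Y\le m$. This set is compact and does not depend on $N$. Fix a finite $(1/m)$-net $\mc Y\subset\mc C$ that contains the unit and has $M\ge c_0$ elements. Let $Y_G$ be the point of $\mc Y$ nearest to $\Theta G$, with ties broken in a fixed order.

With $T$ from Proposition~\ref{prop:sqrt}, we have
\[
\Theta G=\tau/2+\Theta(T)^2-\big[\Theta(T)^2-\Theta(T^2)\big].
\]
By~(\ref{submult}), $\opr(\Theta G)\ge0$ unless the bracket has norm greater than $2^{-r/2}\tau/2$. Proposition~\ref{prop:mult} and Markov's inequality then give $\Pr[\Theta G\notin\mc C]\le c/m$. On that event $\na{Y_G-\Theta G}\le\na{1-\Theta G}$, and otherwise $\na{Y_G-\Theta G}\le1/m$. By the Cauchy--Schwarz inequality,
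\begin{equation}\label{rounding}
\E\na{Y_G-\Theta G}^2\le c\,m^{-1/2}.
\end{equation}

Let $Y$ be uniform on $\mc Y$ and independent of the Gaussian vectors. Define
\[
\chi_G=\mathbf 1[Y=Y_G],\qquad h_b=\bra b\Lambda\,\opr(Y)\,\Lambda^\dagger\ket b\ge0 .
\]

(i) By~(\ref{unbiased}) and~(\ref{pairing}), $K'(G,b)-K(G,b)=\E\langle\varrho(\Lambda^\dagger b),Y_G-\Theta G\rangle$. This is an inner product of a vector depending on $b$ with a vector depending on $G$. So~(\ref{moments}) and~(\ref{rounding}) give $\gamma_2(K'-K)\le c\,m^{-1/4}$. We fix $m$ so that this is at most $\eta$.

(ii) For any fixed $m\times m$ matrix $O$ we have $\E[\Lambda_tO\Lambda_t^\dagger]=\Tr(O)\,\I/m$. The components of $Y$ with $S\ne\emptyset$ therefore average to zero, and $\E[\Lambda\opr(Y)\Lambda^\dagger\,|\,Y]=\I$. This gives $\E h_b=1$. The fourth moment is bounded by~(\ref{submult}) and~(\ref{moments}).

(iii) At a single site, Wick's formula reads
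\[
\E\big[\op{\xi_k}{\xi_l}\otimes\op{\xi_{k'}}{\xi_{l'}}\big]=\delta_{kl}\delta_{k'l'}\,\I+\delta_{kl'}\delta_{lk'}\,\mathbb F .
\]
Applying it at every site, for fixed $Y$, we obtain
\[
\E\big[(\Lambda\opr(Y)\Lambda^\dagger)^{\otimes2}\,\big|\,Y\big]=\I+\sum_{S\ne\emptyset}O_S\otimes\mathbb F_S .
\]
Here $\mathbb F_S$ swaps the sites in $S$ between the two copies, and $O_S$ is an operator on the two data systems that depends only on $Y$ and $m$. Write $\ket b=\sum_i\ket i\ket{b_i}$ in a basis of the data. Let $B_i$ be the matrix of $\ket{b_i}$, with rows indexed by the sites in $S$ and columns by the other sites, and define $B_i'$ likewise. Then $\Tr(b_Sb_S')=\sum_{i,j}\|B_i^\dagger B'_j\|_2^2$, and so
\[
\big|\bra{b_i,b'_{i'}}\mathbb F_S\ket{b_j,b'_{j'}}\big|=\big|\Tr(B_jB_i^\dagger B'_{j'}B_{i'}^{\prime\dagger})\big|\le\|B_i^\dagger B'_{j'}\|_2\,\|B_{i'}^{\prime\dagger}B_j\|_2\le\Tr(b_Sb'_S).
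\]
Summing against the entries of $O_S$ and averaging over $Y$ proves (iii). \qed

\section{Proof of Lemma~\ref{lem:local}: The Local Model}
\label{app:local}

Fix an input state $\rho^{AA'}$. It suffices to treat finitely many POVMs on each side. Indeed, a local model is a probability measure on the compact space of deterministic outcome assignments, so models for all finite families yield one for all POVMs by compactness.

Let $p(a|x)$ be Alice's marginal, omitting outcomes of probability zero, and let $\rho_{a|x}$ be the conditional state of $A'$. The operators $G_{ax}=dN^r\mc E_\tau(\rho_{a|x})$ belong to $\mc G$. By refining Bob's POVMs we may assume that his effects are $dN^rq(b|y)\op bb$ with $\ket b$ a unit vector. Then $q(\cdot|y)$ is a probability distribution, and
\begin{equation}\label{frame}
\sum_bq(b|y)\op bb=\frac{\I}{dN^r}.
\end{equation}
From now on all kernels are functions of the two variables $(a,x)$ and $(b,y)$, with $K=K(G_{ax},b)$ and $K'=K'(G_{ax},b)$. We abbreviate $p(a|x)q(b|y)$ to $pq$. The channel $\mc E_\tau$ produces the correlation $pq\,K$. The correlation that we must show to be local is
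\begin{equation}\label{target}
P=(1-\tau)\,pq\,K+\tau\,pq .
\end{equation}
Put $\bar K=\sum_ap(a|x)K$ and $\bar K'=\sum_ap(a|x)K'$. The first of these equals $dN^r\bra b\mc E_\tau(\rho^{A'})\ket b$, so it depends only on $b$ and lies in $[\tau,c_0]$.

The hidden variable consists of $J$ independent copies $\chi_G^{(j)},h_b^{(j)}$ of the random variables in Proposition~\ref{prop:factor}. We will choose $\eta\le\tau/2$, then $J$ as a function of $\eta$, and finally $N_0$.

\medskip
\noindent\textbf{Alice's response.} Alice uses rejection sampling, as in detection-loophole models~\cite{GG}. In round $j=1,\dots,J$ she draws a fresh $a$ from $p(\cdot|x)$. If $\chi^{(j)}_{G_{ax}}=1$, she outputs $a$ and stops. If no round succeeds, she outputs one more fresh draw. Given the hidden variable, she outputs $a$ with probability $p(a|x)f_{ax}$, where
\[
f_{ax}=\sum_{j=1}^J\chi^{(j)}_{G_{ax}}\prod_{i<j}\varphi_x^{(i)}+\prod_{i=1}^J\varphi^{(i)}_x,\qquad \varphi^{(i)}_x=1-\sum_{a}p(a|x)\chi^{(i)}_{G_{ax}} .
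\]
Note that $0\le f_{ax}\le J+1$. Give Bob the provisional weights $H_b=\bar K\prod_jh_b^{(j)}$. By independence of the rounds and $\E h_b=1$,
\[
L_0:=\E[f_{ax}H_b]=\bar K\,(K'\Xi+R^J),\qquad R=1-\frac{\bar K'}M,\qquad \Xi=\frac1M\sum_{j=0}^{J-1}R^j .
\]
Since $\gamma_2(\bar K'-\bar K)\le\eta\le\tau/2$ and $\tau\le\bar K\le M$, we have $\gamma_2(R)\le1-\tau/(2M)$, and hence $\gamma_2(\Xi)\le2/\tau$. The identity $\bar K'\Xi+R^J=1$ gives
\[
L_0-K=\big[\bar K(K'-K)-K(\bar K'-\bar K)\big]\,\Xi+(\bar K-K)R^J .
\]
Therefore $\gamma_2(L_0-K)\le c\,\eta+c\,(1-\tau/(2M))^J$. We fix $\eta$, and then $J$, so that
\begin{equation}\label{err1}
\gamma_2(L_0-K)\le\tau/48 .
\end{equation}

\medskip
\noindent\textbf{Bob's response.} The weights $q(b|y)H_b$ sum to $W_y=\sum_bq(b|y)H_b$, which has mean one. Its variance is
\[
\E(W_y-1)^2=\sum_{b,b'}q(b|y)q(b'|y)\,\bar K(b)\bar K(b')\,\big[(\E[h_bh_{b'}])^J-1\big].
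\]
By Proposition~\ref{prop:factor}(ii) and (iii), the bracket is at most $c'\sum_{S\ne\emptyset}\Tr(b_Sb'_S)$ in absolute value. By~(\ref{frame}), the average of $\Tr(b_Sb'_S)$ over $b$ and $b'$ is $N^{-|S|}$. Hence $\E(W_y-1)^2\le c'/N$ for every POVM.

Bob outputs $b$ with probability $q(b|y)H'_{by}$, where
\[
H'_{by}=\frac{H_b}{\max(1,W_y)}+\max(0,1-W_y).
\]
These probabilities are nonnegative and sum to one. Moreover,
\[
|H'_{by}-H_b|\le H_b\min(1,|W_y-1|)+|W_y-1| .
\]
Since $\E H_b^4\le c'$, the Cauchy--Schwarz inequality gives $\E(H'_{by}-H_b)^2\le c'N^{-1/2}$. The two responses define a local correlation $pq\,L$ with $L=\E[f_{ax}H'_{by}]$, and
\[
\gamma_2(L-L_0)\le(J+1)\,c'N^{-1/4}.
\]
We choose $N_0$ so that this is at most $\tau/48$ for $N\ge N_0$. Together with~(\ref{err1}), this gives $\gamma_2(K-L)\le\tau/24$.

\medskip
\noindent\textbf{Removing the error.} Put $\Delta=(1-\tau)(K-L)/\tau$, so that $\gamma_2(\Delta)\le1/24$. Then~(\ref{target}) becomes
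\[
P=(1-\tau)\,pq\,L+\tau\,pq\,(1+\Delta),
\]
and it remains to show that $pq\,(1+\Delta)$ is local. We use Grothendieck's inequality, in the spirit of~\cite{AGT,DKLR}. It states that a finite real matrix with $\gamma_2\le1$ is $K_G$ times a convex combination of rank-one sign matrices, where $K_G<2$~\cite{Pisier}. Thus there are random signs $\alpha_{ax},\beta_{by}$ with $\Delta=\frac1{12}\E[\alpha_{ax}\beta_{by}]$.

Both $pq\,K$ and $pq\,L$ are normalized and non-signalling. It follows that $\Delta_A=\sum_bq(b|y)\Delta$ depends only on $(a,x)$, that $\Delta_B=\sum_ap(a|x)\Delta$ depends only on $(b,y)$, and that $\sum_ap(a|x)\Delta_A=\sum_bq(b|y)\Delta_B=0$. Center the signs by setting
\[
\tilde\alpha_{ax}=\alpha_{ax}-\sum_{a'}p(a'|x)\alpha_{a'x},\qquad \tilde\beta_{by}=\beta_{by}-\sum_{b'}q(b'|y)\beta_{b'y}.
\]
Then $\frac1{12}\E[\tilde\alpha_{ax}\tilde\beta_{by}]=\Delta-\Delta_A-\Delta_B$. With an independent uniform sign $s$, we obtain
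\[
1+\Delta=\tfrac13(1+3\Delta_A)+\tfrac13(1+3\Delta_B)+\tfrac13\,\E\Big[\big(1+\tfrac s2\tilde\alpha_{ax}\big)\big(1+\tfrac s2\tilde\beta_{by}\big)\Big].
\]
Every factor is nonnegative, because $|\Delta_A|,|\Delta_B|\le1/24$ and $|\tilde\alpha|,|\tilde\beta|\le2$. Every factor also has mean one under $p(\cdot|x)$ or $q(\cdot|y)$, as appropriate. So $pq\,(1+\Delta)$ is a mixture of product correlations, and $P$ is local. The number $N_0$ depends only on $d,r,C,\delta$. \qed

\section{Proof of Lemma~\ref{lem:flat}: Flatness of the Keyed Channel}
\label{app:flat}

Let $F_n$ be the free group on $g_1,\dots,g_n$, let $|g|$ be the reduced word length, and let $\lambda$ be the left regular representation. We use two published results.
\begin{itemize}
\item \textit{Haagerup's inequality}~\cite[Lemma 1.4]{Haagerup}: for scalars $x_g$,
\[
\Big\|\sum_{|g|=j}x_g\lambda(g)\Big\|\le(j+1)\Big(\sum_{|g|=j}|x_g|^2\Big)^{1/2}.
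\]
\item \textit{Strong convergence}~\cite{CM}: for $n$ independent Haar-random $D\times D$ unitaries, almost surely as $D\to\infty$, the operator norm of every $*$-polynomial in them converges to the norm of the same polynomial in the $\lambda(g_i)$. The same then holds for polynomials with matrix coefficients of any fixed size~\cite{Male}.
\end{itemize}

\begin{proposition}\label{prop:rep}
For all $n$ and $k$ there are a finite-dimensional unitary representation $\pi$ of $F_n$ and a unit vector $\ket\Omega$ such that $(\pi(g_i)\otimes\I)\ket\Omega=(\I\otimes\pi(g_i))\ket\Omega$ for all $i$, and
\begin{equation}\label{matrixH}
\Big\|\sum_{|g|\le2}A_g\otimes\pi(g)\Big\|\le4\Big(\sum_{|g|\le2}\|A_g\|^2\Big)^{1/2}
\end{equation}
for all $k\times k$ matrices $A_g$.
\end{proposition}

\begin{proof}
The operators $\lambda(g)$ have nonnegative matrix entries, so $\|\sum_gA_g\otimes\lambda(g)\|\le\big\|\sum_g\|A_g\|\lambda(g)\big\|$. By Haagerup's inequality, (\ref{matrixH}) holds for $\lambda$ with the constant $\sqrt{1+4+9}<4$.

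Let $u_1,\dots,u_n$ be independent Haar unitaries. Their transposes are also independent Haar unitaries. The normalized coefficient families $(A_g)$ form a compact set, on which the left side of~(\ref{matrixH}) is Lipschitz uniformly in $D$. Strong convergence is therefore uniform on this set. For large $D$ we can thus choose the $u_i$ so that~(\ref{matrixH}) holds both for $g_i\mapsto u_i$ and for $g_i\mapsto u_i^T$. It then holds for $\pi(g_i)=u_i\oplus u_i^T$.

Write $\ket{j,0}$ and $\ket{j,1}$ for the bases of the two summands, and take
\[
\ket\Omega=(2D)^{-1/2}\sum_{j=1}^D\big(\ket{j,0}\ket{j,1}+\ket{j,1}\ket{j,0}\big).
\]
The required identity follows from $(u\otimes\I)\sum_j\ket{jj}=(\I\otimes u^T)\sum_j\ket{jj}$.
\end{proof}

Order the $2r$ registers $E_{t,s}$ and apply Proposition~\ref{prop:rep} to each in turn, with $k$ equal to the total dimension of the earlier registers. Let $U_i^{(t,s)}$ be the image of $g_i$ in the representation on $E_{t,s}$. This proves part (i). By induction on the number of registers, the tensor product representation $\boldsymbol\pi$ of $F_n^{2r}$ satisfies
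\begin{equation}\label{productH}
\Big\|\sum_{\mathbf g}x_{\mathbf g}\,\boldsymbol\pi(\mathbf g)\Big\|\le4^{2r}\Big(\sum_{\mathbf g}|x_{\mathbf g}|^2\Big)^{1/2},
\end{equation}
where the sums run over tuples of words of length at most two.

For part (ii), let $\rho$ be a state on $QE$. In~(\ref{Gamma}), group the pairs $(w,w')$ by the set $S$ of sites at which they differ. Sites outside $S$ contribute the identity to $V_{w'}^\dagger V_w$, so
\[
dN^r(\id\otimes\Gamma)(\rho)=\sum_{S\subseteq[r]}G_S\otimes\I_{S^c},\qquad G_S=d\sum_{w,w'}\Tr_E(V_{w'}^\dagger V_w\rho)\otimes\op w{w'} .
\]
In the last sum, $w$ and $w'$ are strings on $S$ that differ at every site. Each $G_S$ is Hermitian and has zero partial trace over each site of $S$, and $G_\emptyset=d\rho^Q$.

At a site with $w_t=(s,i)\ne w'_t=(s',j)$, the corresponding factor of $V_{w'}^\dagger V_w$ represents the element
\[
(g_j^{-1}g_i,\,e),\qquad(e,\,g_j^{-1}g_i),\qquad(g_i,\,g_j^{-1}),\qquad(g_j^{-1},\,g_i)
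\]
of $F_n\times F_n$, for $(s,s')=(0,0),(1,1),(0,1),(1,0)$ respectively. These elements are all distinct, so different pairs $(w,w')$ give different tuples $\mathbf g$. By~(\ref{productH}), for any data basis vectors $\ket\alpha,\ket\beta$ and any coefficients $x_{ww'}$,
\[
\Big|\sum_{w,w'}x_{ww'}\Tr\big[(\op\beta\alpha\otimes V_{w'}^\dagger V_w)\rho\big]\Big|\le16^r\Big(\sum_{w,w'}|x_{ww'}|^2\Big)^{1/2}.
\]
By duality, each of the $d^2$ blocks $\bra\alpha G_S\ket\beta$ has Hilbert--Schmidt norm at most $d\,16^r$. Hence $\|G_S\|_2\le d^2\,16^r$.

Finally, the unitaries $W_{\kappa,f}$ in~(\ref{M}) are tensor products over the data and the sites. Conjugation by them preserves the decomposition, the norms and the partial trace conditions. Averaging over $\kappa$ and over the flag outcome preserves the norm bound and the partial trace conditions as well. It turns $G_\emptyset$ into $\I$, because $d^{-2}\sum_\kappa P_\kappa\rho^QP_\kappa^\dagger=\I/d$. Every output of $dN^r\mc M$ is therefore $d^216^r$-flat. \qed

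\end{document}
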